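\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Higher direct images of pluricanonical bundles are arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Fix $m\geq 2$. We show that every bounded complex of vector bundles in positive
degrees on a smooth projective variety is the positive-degree part of
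$Rf_*\omega_X^{\otimes m}$ for a smooth projective variety $X$ of general type.
In particular, every coherent sheaf is a higher direct image of such a bundle,
and every closed subset of an abelian variety is a cohomology support locus of
one. We answer a question of Shibata negatively in every birational class to
which it applies nontrivially. We also prove that a smooth projective variety of
general type, or of maximal Albanese dimension, is minimal if and only if all
$\omega_X^{\otimes m}$ with $m\geq2$ satisfy generic vanishing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We work over $\mathbb C$. Let $f:X\to T$ be a morphism of smooth projective
varieties. The sheaves $R^jf_*\omega_X$ are very special. By Koll\'ar
\cite{Kol}, they are torsion-free on $f(X)$, they satisfy a vanishing theorem,
and $Rf_*\omega_X$ is the direct sum of their shifts. If $T$ is an abelian
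variety, they are GV-sheaves by Hacon \cite{Hac}. Moreover, the cohomology
support loci of $\omega_X$ are finite unions of torsion translates of abelian
subvarieties, by Green--Lazarsfeld \cite{GrLa} and Simpson \cite{Sim}
(see \ref{say2.1} for the definitions).

For $m\geq2$, much of this theory extends to $\omega_X^{\otimes m}$ in
cohomological degree zero (see \cite{ChHa}, \cite{PoSc}, \cite{Shi} and
\cite{LPS}). The subject of this paper is what happens in positive degrees.

Section \ref{sec3} deals with arbitrary smooth models. Popa and Schnell
\cite{PoSc} asked whether $R^jf_*\omega_X^{\otimes m}$ is always a GV-sheaf.
Shibata found a uniruled counterexample, and showed that the answer is
affirmative for surfaces with $\kappa\geq0$
\cite[Example 4.5 and Proposition 4.8]{Shi}. This led him to the following
question:

\begin{ques}[{\cite[Question 4.9]{Shi}}]\label{ques1.1}
Suppose that $\dim X\geq3$, that $\kappa(X)\geq0$, and that the target of $f$ is
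an abelian variety. Are all the sheaves $R^jf_*\omega_X^{\otimes m}$
GV-sheaves?
\end{ques}

Fu and Wu \cite{FuWu} obtained a positive answer after twisting
$\omega_X^{\otimes m}$ by an asymptotic multiplier ideal. The question itself
has a negative answer, and no further condition on the birational class of $X$
can repair it:

\begin{thm}[= Theorem \ref{thm3.1}]\label{thm1.2}
Let $X_0$ be a smooth projective variety of dimension $n\geq3$ with
$\kappa(X_0)\geq0$, and let $X_0\to A$ be a nonconstant morphism to an abelian
variety. After two blow-ups along smooth curves, we obtain $f:X\to A$ such that
$R^{n-2}f_*\omega_X^{\otimes m}$ is a GV-sheaf for no $m\geq2$.
\end{thm}

One may still hope that some weaker part of the theory survives for varieties of
general type. Our main result says that it does not.

\begin{thm}[= Theorem \ref{thm3.4}]\label{thm1.3}
Let $T$ be a smooth projective variety, $m\geq2$ be an integer, and
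$\cE^\bullet=(\cE^1\to\cdots\to\cE^r)$ be a complex of vector bundles on $T$ in
positive degrees. Then there are a smooth projective variety $X$ of general type
and a surjective morphism $f:X\to T$ with connected fibers such that
$$\tau_{\geq1}Rf_*\omega_X^{\otimes m}\cong\cE^\bullet$$
in the derived category of $T$. We can take $f$ to be smooth over a neighborhood
of any given finite subset of $T$.
\end{thm}

This is sharp for smooth families. Indeed, the invariance of plurigenera forces
the left-hand side to be of this form wherever $f$ is smooth
(see Remark \ref{rem3.5}). So, for fixed $m$ and locally on the base, the
invariance of plurigenera is the only restriction on the higher cohomology of
$mK$ in a smooth family of varieties of general type.

\begin{cor}\label{cor1.4}
Let $m\geq2$ and $j\geq2$. Every coherent sheaf on a smooth projective variety
$T$ is isomorphic to $R^jf_*\omega_X^{\otimes m}$ for some $f:X\to T$ with $X$
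smooth, projective and of general type. For vector bundles, this also holds with
$j=1$.
\end{cor}

\begin{cor}\label{cor1.5}
Let $m\geq2$ and $i\geq1$. Let $A$ be an abelian variety and
$\varphi:\Pic^0(A)\to\mathbb Z_{\geq0}$ be upper semicontinuous for the Zariski
topology. Then there is a smooth projective variety $X$ of general type with
Albanese morphism $f:X\to A$ such that
$$h^i(X,\omega_X^{\otimes m}\otimes f^*\xi)=\varphi(\xi)
\quad\text{for all }\xi\in\Pic^0(A).$$
In particular, every closed subset of $\Pic^0(A)$ is the $i$-th cohomology
support locus of $\omega_X^{\otimes m}$ for such an $X$.
\end{cor}

The closest earlier results that we know of are particular examples with
$\kappa=-\infty$. Besides Shibata's, there are the rational surfaces of Hao and
Li \cite{HaLi}, on which $h^i(mK)$ jumps under deformation, and the nonlinear
support loci in \cite[Example 11.2]{LPS}, where a similar example is credited to
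Shibata. Theorem \ref{thm1.3} is in the spirit of Vakil's Murphy's law
\cite{Vak}. It should also be compared with a theorem of Eisenbud and Schreyer
\cite[Theorem 5.9]{EiSc}, who realize free complexes over a local ring as direct
images of vector bundles. The difficulty here is to replace an arbitrary bundle
by $\omega_X^{\otimes m}$ without creating any extra cohomology. We do this with
a family of $A_2$-singularities and two blow-ups.

Section \ref{sec4} shows that the theory is recovered on minimal models. The
next statement is a short consequence of the results of \cite{Shi}. For $m=1$,
it removes the log smoothness assumption from \cite[Theorem 1.2]{Shi}, which was
left open in \cite[Remark 3.6]{Shi}.

\begin{thm}[= Theorem \ref{thm4.1}]\label{thm1.6}
Let $(X,\Delta)$ be a projective log canonical pair, $f:X\to A$ be a morphism to
an abelian variety, and $D\sim_{\mathbb Q}m(K_X+\Delta)$ be a Cartier divisor,
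where $m$ is a positive integer. Assume that $m=1$ or that $K_X+\Delta$ is
semi-ample. Then all $R^jf_*\cO_X(D)$ are GV-sheaves, and all the loci
$S^i_k(\cO_X(D),f)$ are finite unions of torsion translates of abelian
subvarieties.
\end{thm}

Pareschi and Popa proved generic vanishing for the pluricanonical bundles of
smooth minimal varieties, and gave a non-minimal example where it fails
\cite[Section 5]{PaPo}. We prove the converse of their result when $K_X$ is
relatively big.

\begin{thm}[= Theorem \ref{thm4.3}]\label{thm1.7}
Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian
variety such that $K_X$ is $f$-big. The following are equivalent:

{\rm (i)} $K_X$ is nef;

{\rm (ii)} $\omega_X^{\otimes m}$ is a GV-sheaf with respect to $f$ for every
$m\geq2$;

{\rm (iii)} $\omega_X^{\otimes m}$ is a GV-sheaf with respect to $f$ for every
sufficiently divisible $m>0$.
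\end{thm}

The hypothesis holds if $X$ is of general type or if $f$ is generically finite
onto its image. When $A$ is a point, the theorem says that a smooth projective
variety of general type is minimal if and only if $H^i(X,mK_X)=0$ for all $i>0$
and $m\geq2$. This is classical for surfaces. In contrast with the ampleness
criterion of de Fernex, K\"uronya and Lazarsfeld \cite{dFKL}, no vanishing is
assumed for perturbations of the divisor.

\section{Preliminaries}\label{sec2}

We fix notation and record one computation. Tensor products of line bundles are
often written additively, and pullbacks are sometimes omitted. The bundle
$\PP(\cE)$ parametrizes rank one quotients. Boundaries have rational
coefficients, and we follow \cite{KoMo} for singularities of pairs.

\begin{say}[Support loci and GV-sheaves]\label{say2.1}
Let $f:X\to A$ be a morphism from a projective variety to an abelian variety.
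The \textit{cohomology support loci} of a coherent sheaf $\cF$ on $X$ are the
closed sets
$$S^i_k(\cF,f)=\{\xi\in\Pic^0(A)\mid h^i(X,\cF\otimes f^*\xi)\geq k\}.$$
We omit $k$ if $k=1$, and we omit $f$ if it is the identity. If
$\codim S^i(\cF,f)\geq i$ for all $i>0$, then $\cF$ is a \textit{GV-sheaf with
respect to $f$}. Here the empty set has infinite codimension.

A GV-sheaf $\cF$ on $A$ satisfies $H^i(A,\cF\otimes H)=0$ for $i>0$ and $H$ ample
(see \cite{Hac} and \cite[Theorem 4.3]{Shi}). By Castelnuovo--Mumford regularity,
$\cF\otimes H^{\otimes(\dim A+1)}$ is therefore globally generated when $H$ is
very ample.
\end{say}

\begin{say}[Mukai's inversion formula]\label{say2.2}
Let $A$ be an abelian variety of dimension $g$ and $\hat A=\Pic^0(A)$. The
Poincar\'e bundle defines derived functors $\Phi:D^b(A)\to D^b(\hat A)$ and
$\hat\Phi:D^b(\hat A)\to D^b(A)$. By \cite{Muk}, both $\hat\Phi\circ\Phi$ and
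$\Phi\circ\hat\Phi$ are isomorphic to $(-1)^*[-g]$.
\end{say}

\begin{say}[Blow-ups]\label{say2.3}
Let $\pi:X\to Y$ be the blow-up of a smooth variety along a smooth subvariety $Z$
of codimension $c\geq2$, with normal bundle $N$ and exceptional divisor $E$. Let
$m\geq2$. We have $mK_X=m\pi^*K_Y+m(c-1)E$. For $k\geq1$, consider
$$0\to\cO_X((k-1)E)\to\cO_X(kE)\to\cO_E(-k)\to0.$$
The complex $R\pi_*\cO_E(-k)$ is zero for $k<c$, and is
$(\det N\otimes\Sym^{k-c}N)[1-c]$ for $k\geq c$. Induction on $k$ gives a
distinguished triangle
\begin{equation}\label{eq1}
\omega_Y^{\otimes m}\to R\pi_*\omega_X^{\otimes m}\to\cG[1-c]\xrightarrow{+1},
\end{equation}
where the sheaf $\cG$ has an increasing filtration with successive quotients
\begin{equation}\label{eq2}
\omega_Y^{\otimes m}|_Z\otimes\det N\otimes\Sym^lN,
\qquad l=0,1,\dots,m(c-1)-c.
\end{equation}
The last of these is a quotient of $\cG$.

Suppose that $c=2$ and that $N^\vee$ is an extension of two line bundles
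$\lambda_1$ and $\lambda_2$. Then $K_Y|_Z=K_Z+\lambda_1+\lambda_2$. Refining the
filtration, we see that $\cG$ is an iterated extension of the line bundles
\begin{equation}\label{eq3}
mK_Z+a\lambda_1+b\lambda_2,\qquad a,b\leq m-1,\quad a+b\geq m,
\end{equation}
on $Z$, where each pair of integers $(a,b)$ occurs once.
\end{say}

\section{Higher direct images on smooth models}\label{sec3}

We begin with Question \ref{ques1.1}.

\begin{thm}[= Theorem \ref{thm1.2}]\label{thm3.1}
Let $X_0$ be a smooth projective variety of dimension $n\geq3$ with
$\kappa(X_0)\geq0$, and let $f_0:X_0\to A$ be a nonconstant morphism to an
abelian variety. After two blow-ups along smooth curves, we obtain $f:X\to A$
such that $R^{n-2}f_*\omega_X^{\otimes m}$ is a GV-sheaf for no $m\geq2$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct $X$. Choose a smooth irreducible curve $C\subset X_0$ such that
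$\Gamma=f_0(C)$ is a curve, and a very ample line bundle $H$ on $A$. Put
$g=\dim A$. Let $\beta$ be a line bundle on $C$ whose degree $b$ is so large that
$N_{C/X_0}\otimes\beta$ is globally generated and
\begin{equation}\label{eq4}
b>|\deg K_C|+|K_{X_0}\cdot C|+(g+1)f_0^*H\cdot C.
\end{equation}
Since $N_{C/X_0}$ has rank at least two, a general section of
$N_{C/X_0}\otimes\beta$ has no zeros. It gives a surjection
$N_{C/X_0}^\vee\to\beta$.

Let $Y$ be the blow-up of $X_0$ along $C$, with exceptional divisor $E$, and let
$f_Y:Y\to A$ be the induced morphism. The surjection defines a section
$Z\subset E$ of $E\to C$ with $\cO_Y(E)|_Z=\beta^{-1}$. Let $X$ be the blow-up of
$Y$ along $Z$.

Fix $m\geq2$ and put $\cF=R^{n-2}f_*\omega_X^{\otimes m}$. The triangle
\eqref{eq1} for $X\to Y$ gives an exact sequence
\begin{equation}\label{eq5}
\cF\to f_{Y*}\cG\to R^{n-1}f_{Y*}\omega_Y^{\otimes m}.
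\end{equation}
\end{step}

\begin{step}
We show that the last term of \eqref{eq5} vanishes at the generic point of
$\Gamma$. If $\dim f_Y(Y)\geq2$, this holds because only finitely many fibers of
$f_Y$ have dimension $n-1$.

Suppose that $f_Y(Y)=\Gamma$, and let $F$ be a connected component of a general
fiber. Then $F$ is smooth and $\kappa(F)\geq0$. The curve $C$ dominates the base
of the Stein factorization of $f_0$, so $F$ contains a fiber of $E\to C$. Hence
$K_F$ is not numerically trivial. It follows that $H^0(F,(1-m)K_F)=0$. Serre
duality and base change give the claim.
\end{step}

\begin{step}
The bundle $N_{Z/Y}$ surjects onto $\cO_Y(E)|_Z=\beta^{-1}$. By \eqref{eq2}, the
sheaf $\cG$ surjects onto the line bundle
$$L=K_Z+(m-1)K_Y|_Z-l\beta,\qquad l=m(n-2)-(n-1)\geq0.$$
We have $K_Y\cdot Z=K_{X_0}\cdot C-(n-2)b<0$, and therefore
$$\deg L\leq\deg K_C+K_{X_0}\cdot C-b.$$
By \eqref{eq4}, the sheaf $f_{Y*}L\otimes H^{\otimes(g+1)}$ has no nonzero global
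sections.

Since $f_Y$ is finite on $\Supp\cG=Z$, the map $f_{Y*}\cG\to f_{Y*}L$ is
surjective. By Step 2, the composite $\cF\to f_{Y*}L$ is nonzero. Thus
$\cF\otimes H^{\otimes(g+1)}$ is not globally generated, and $\cF$ is not a
GV-sheaf by \ref{say2.1}.\qedhere
\end{step}
\end{proof}

We turn to Theorem \ref{thm1.3}. The first lemma is an elementary global variant
of \cite[Theorem 5.9]{EiSc}.

\begin{lem}\label{lem3.2}
Let $\cE^\bullet=(\cE^0\to\cdots\to\cE^r)$ be a complex of vector bundles on a
smooth projective variety $T$. Then there are a tower of projective bundles
$\rho:W\to T$ and a line bundle $L$ on $W$ such that $R\rho_*L\cong\cE^\bullet$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$, take $W=\PP(\cE^0)$ and $L=\cO(1)$. If
$\cE^0=0$, take $W=T\times\PP^1$ and $L=\cO(-1)$ instead.

Let $r\geq1$, and let $p:T\times\PP^1\to T$ be the projection. We enlarge
$p^*\cE^\bullet$ to a complex $\mathcal C^\bullet$ by adding the summand
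$p^*\cE^r\otimes\cO(-1)^{\oplus2}$ in degree $r-1$. This summand is mapped to
$p^*\cE^r$ by means of a surjection $\cO(-1)^{\oplus2}\to\cO$. The functor $Rp_*$
kills $\mathcal C^\bullet/p^*\cE^\bullet$, so
$Rp_*\mathcal C^\bullet\cong\cE^\bullet$. The last differential of
$\mathcal C^\bullet$ is surjective. Hence $\mathcal C^\bullet$ is
quasi-isomorphic to a complex of vector bundles in degrees $0,\dots,r-1$, and the
induction hypothesis applies to it.
\end{proof}

Next we construct minimal varieties containing a given subvariety with a given
conormal bundle. We call a pair $(\alpha,\beta)$ of line bundles on a smooth
projective variety $B$ \textit{admissible} if
$$2\alpha+3\beta,\qquad\alpha+3\beta,\qquad K_B+\alpha+2\beta$$
are ample. It will be essential that each of $\alpha$ and $\beta$ is allowed to
be negative in some directions.

\begin{lem}\label{lem3.3}
Let $B\to T$ be a smooth morphism of smooth projective varieties,
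$\Sigma\subset T$ be a finite set, and $(\alpha,\beta)$ be an admissible pair on
$B$. Then there are a smooth projective variety $Y$, a morphism $p:Y\to B$, and a
section $B_1\subset Y$ of $p$ such that:

{\rm (i)} $K_Y$ is nef and big;

{\rm (ii)} $p_*\cO_Y=\cO_B$ and $R^1p_*\cO_Y=0$;

{\rm (iii)} $N_{B_1/Y}^\vee\cong(\alpha+\beta)\oplus\beta$;

{\rm (iv)} $Y\to T$ is smooth over a neighborhood of $\Sigma$.
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct a canonically polarized variety with $A_2$-singularities along a
copy of $B$. Put
$$P_1=2\alpha+3\beta,\qquad P_2=\alpha+3\beta,\qquad P_3=\alpha+2\beta.$$
Then $P_1+P_2=3P_3$, so all three are ample. Let
$\PP=\PP_B(\cO_B\oplus P_1\oplus P_2\oplus P_3)$ and $\zeta=\cO_\PP(1)$. The four
summands give coordinates $w,x,y,z$, which are sections of $\zeta$, $\zeta-P_1$,
$\zeta-P_2$, $\zeta-P_3$ respectively.

Choose $d\geq5$ such that the bundles $dP_i-3P_3$ are globally generated for
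$i=1,2,3$. Consider the linear subsystem of $|d\zeta-3P_3|$ given by the equations
$$c_0(w^{d-2}xy-w^{d-3}z^3)+c_1x^d+c_2y^d+c_3z^d=0,$$
where $c_0\in\mathbb C$ and $c_i\in H^0(B,dP_i-3P_3)$. Its base locus is the
section $B_0=\{x=y=z=0\}$. Let $V$ be a general member, normalized by $c_0=1$. We
apply Bertini's theorem on $\PP$ and on its fibers over $\Sigma$. It shows that
$V\setminus B_0$ is smooth, and that $V\setminus B_0\to T$ is smooth at all
points over $\Sigma$.

Every fiber of $V\to B$ is a surface of degree $d$ in $\PP^3$. So this morphism is
flat, and its fibers satisfy $h^0(\cO)=1$ and $h^1(\cO)=0$. In particular $V$ is
connected. It is a hypersurface which is smooth in codimension one, so it is
normal and irreducible. By adjunction,
$$K_V=\bigl((d-4)\zeta+K_B+P_3\bigr)|_V.$$
This is ample, because $\zeta$ is nef and ample over $B$, while $K_B+P_3$ is
ample on $B$.
\end{step}

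\begin{step}
Let $\sigma:Y\to V$ be the strict transform of $V$ in the blow-up of $\PP$ along
$B_0$. We work on $\{w\neq0\}=\Spec_B\Sym(P_1\oplus P_2\oplus P_3)$, set $w=1$,
and trivialize the $P_i$ locally on $B$. In the chart $x=x'z$, $y=y'z$, the
equation of $Y$ is
$$x'y'-z+z^{d-2}(c_1x'^d+c_2y'^d+c_3)=0.$$
Its derivative in $z$ equals $-1$ on the exceptional divisor $z=0$. In the chart
$y=y''x$, $z=z''x$, the equation is
$$y''-xz''^3+x^{d-2}(c_1+c_2y''^d+c_3z''^d)=0.$$
Its derivative in $y''$ equals $1$ on the exceptional divisor $x=0$. The third
chart is symmetric to the second. Hence $p:Y\to B$ is smooth along
$\sigma^{-1}(B_0)$. Thus $Y$ is smooth and (iv) holds.

The center $B_0$ has codimension three in $\PP$, and $V$ has multiplicity two
along it. So $K_Y=\sigma^*K_V$, which gives (i). Grauert--Riemenschneider
vanishing now gives $R\sigma_*\cO_Y=\cO_V$, and (ii) follows from Step 1 by base
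change.

Finally, let $B_1$ be the section $\{x'=y'=z=0\}$ in the first chart. Its
conormal bundle in $Y$ has the local basis $x'=x/z$, $y'=y/z$. So it is
$(P_1-P_3)\oplus(P_2-P_3)=(\alpha+\beta)\oplus\beta$.\qedhere
\end{step}
\end{proof}

We can now prove the main theorem, in a slightly more precise form.

\begin{thm}[= Theorem \ref{thm1.3}]\label{thm3.4}
Let $T$ be a smooth projective variety, $\Sigma\subset T$ be a finite set,
$m\geq2$ be an integer, and $\cE^\bullet=(\cE^1\to\cdots\to\cE^r)$ be a complex
of vector bundles on $T$. Then there are a smooth projective variety $X$ of
general type and a surjective morphism $f:X\to T$ with connected fibers such that:

{\rm (i)} $\tau_{\geq1}Rf_*\omega_X^{\otimes m}\cong\cE^\bullet$;

{\rm (ii)} $H^i(X,\omega_X^{\otimes m}\otimes f^*\xi)\cong
\mathbb H^i(T,\cE^\bullet\otimes\xi)$ for all $i\geq1$ and $\xi\in\Pic^0(T)$;

{\rm (iii)} $f^*:\Pic^0(T)\to\Pic^0(X)$ is an isomorphism;

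{\rm (iv)} $f$ is smooth over a neighborhood of $\Sigma$.
\end{thm}

\begin{proof}
For a pair $(\alpha,\beta)$ of line bundles on a smooth variety $B$, we write
$$M(\alpha,\beta)=mK_B+(m-1)\alpha+\beta.$$
We also put
$$I=\{(s,u)\in\mathbb Z^2\mid 0\leq s\leq m-2,\ 1\leq u\leq2m-3\}.$$

\setcounter{step}{0}
\begin{step}
We first compute the effect of two blow-ups. Let $(\alpha,\beta)$ be any
admissible pair on $B$, put $M=M(\alpha,\beta)$, and take $B_1\subset Y$ as in
Lemma \ref{lem3.3}. Let $Y_1\to Y$ be the blow-up along $B_1$. Its exceptional
divisor is $E=\PP((\alpha+\beta)\oplus\beta)$. Let $B_2\subset E$ be the section
defined by the quotient $\beta$. Then $\cO_{Y_1}(-E)|_{B_2}=\beta$ and
$N_{B_2/E}^\vee=\alpha$, so $N_{B_2/Y_1}^\vee$ is an extension of $\alpha$ by
$\beta$. Let $X\to Y_1$ be the blow-up along $B_2$.

Let $\cG_1$ and $\cG_2$ be the sheaves in \eqref{eq1} for the first and the second
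blow-up. By \eqref{eq3}, they are iterated extensions of line bundles on
$B_1\cong B$ and $B_2\cong B$, indexed by the pairs $(a,b)$ with $a,b\leq m-1$ and
$a+b\geq m$. These line bundles are
\begin{align*}
&M-(m-1-a)\alpha+(a+b-1)\beta&&\text{for }\cG_1,\\
&M-(m-1-a)\alpha+(b-1)\beta&&\text{for }\cG_2.
\end{align*}
The inequalities imply $a,b\geq1$, and $b=1$ forces $a=m-1$. Thus the piece of
$\cG_2$ indexed by $(m-1,1)$ is $M$, and every other piece of $\cG_1$ or $\cG_2$
has the form $M-s\alpha+u\beta$ with $(s,u)\in I$.
\end{step}

\begin{step}
We arrange for $M$ to produce the given complex. By Lemma \ref{lem3.2}, there are
a tower of projective bundles $\rho:W\to T$ and a line bundle $L$ on $W$ with
$R\rho_*L[-1]\cong\cE^\bullet$. Let $H$ be ample on $W$. Put $N=L-mK_W$ and
$$\alpha_W=-tH,\qquad\beta_W=N+(m-1)tH.$$
Then $M(\alpha_W,\beta_W)=L$, and
\begin{align*}
2\alpha_W+3\beta_W&=3N+(3m-5)tH,\\
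\alpha_W+3\beta_W&=3N+(3m-4)tH,\\
K_W+\alpha_W+2\beta_W&=K_W+2N+(2m-3)tH.
\end{align*}
Since $m\geq2$, the pair $(\alpha_W,\beta_W)$ is admissible for $t\gg0$.
\end{step}

\begin{step}
We construct factors which remove the other pieces. For $v=(s,u)\in I$ and
$t\gg0$, define $r_v$ by $r_v+1=(m-1)ut+st-1$. On $\PP^{r_v}$, put
$$\alpha_v=\cO(mut),\qquad\beta_v=\cO(m(st-1)).$$
Then
$$M(\alpha_v,\beta_v)=\cO,\qquad -s\alpha_v+u\beta_v=\cO(-mu).$$
For $t\gg0$ we have $1\leq mu\leq r_v$, so all cohomology groups of $\cO(-mu)$
vanish. The three line bundles in the definition of admissibility have degrees
$$m(2u+3s)t-3m,\qquad m(u+3s)t-3m,\qquad(u+(2m-1)s)t+1-2m.$$
Since $u\geq1$ and $s\geq0$, the pair $(\alpha_v,\beta_v)$ is admissible for
$t\gg0$.
\end{step}

\begin{step}
Fix $t\gg0$. Let $B=W\times\prod_{v\in I}\PP^{r_v}$, and let $q:B\to W$ be the
projection. Let $\alpha$ be the exterior tensor product of $\alpha_W$ and all the
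$\alpha_v$, and define $\beta$ in the same way. This pair is admissible. By the
K\"unneth formula,
\begin{equation}\label{eq6}
Rq_*M=L,\qquad Rq_*(M-s\alpha+u\beta)=0\quad\text{for all }(s,u)\in I.
\end{equation}

Apply Lemma \ref{lem3.3} to $B\to T$, $\Sigma$ and $(\alpha,\beta)$, and construct
$X$ as in Step 1. It is birational to $Y$, so it is of general type. Let
$f:X\to T$ and $f_Y:Y\to T$ be the induced morphisms. By Step 1 and \eqref{eq6},
the derived direct images of $\cG_1$ and $\cG_2$ on $W$ are $0$ and $L$. So the
two triangles \eqref{eq1} yield a distinguished triangle
\begin{equation}\label{eq7}
Rf_{Y*}\omega_Y^{\otimes m}\to Rf_*\omega_X^{\otimes m}\to\cE^\bullet
\xrightarrow{+1}.
\end{equation}

Since $(m-1)K_Y$ is nef and big, Kawamata--Viehweg vanishing gives
$$R^if_{Y*}\omega_Y^{\otimes m}=0,\qquad
H^i(Y,\omega_Y^{\otimes m}\otimes f_Y^*\xi)=0$$
for $i>0$ and $\xi\in\Pic^0(T)$. Hence (i) and (ii) follow from \eqref{eq7}.

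By Lemma \ref{lem3.3} (ii), we have $f_*\cO_X=\cO_T$ and $R^1f_*\cO_X=0$. So $f$ has
connected fibers, and $f^*$ is an injective homomorphism between abelian
varieties of the same dimension. This proves (iii). Finally, (iv) follows from
Lemma \ref{lem3.3} (iv), because the centers $B_1$ and $B_2$ are smooth over
$T$.\qedhere
\end{step}
\end{proof}

\begin{rem}\label{rem3.5}
Let $f:X\to U$ be a smooth projective morphism of smooth varieties. Locally on
$U$, we can represent $Rf_*\omega_X^{\otimes m}$ by a bounded complex of vector
bundles $\cF^0\to\cF^1\to\cdots$, compatibly with base change. By the invariance
of plurigenera \cite{Siu}, the first map has constant rank. Therefore
$\tau_{\geq1}Rf_*\omega_X^{\otimes m}$ is the complex of vector bundles
$$\cF^1/\operatorname{Im}\cF^0\to\cF^2\to\cdots,$$
and this complex computes the higher cohomology on each fiber. Theorem
\ref{thm3.4} is a converse to this observation.
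\end{rem}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Write the sheaf as the cokernel of a map $\cE^{j-1}\to\cE^j$ of vector bundles, and
apply Theorem \ref{thm3.4} to this two-term complex. For a vector bundle, one
term suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5}]
The closed sets $Z_k=\{\varphi\geq k\}\subset\hat A$ form a descending chain with
empty intersection, so only finitely many are nonempty. Put
$\cF=\bigoplus_{k\geq1}\cO_{Z_k}\otimes H$, where $H$ is a sufficiently ample line
bundle on $\hat A$. The fiber of $\cF$ at $\xi$ has dimension $\varphi(\xi)$.

By Serre vanishing and base change, $\cG=\hat\Phi(\cF)$ is a vector bundle on $A$.
Put $g=\dim A$. By \ref{say2.2}, we have $\Phi(\cG)\cong(-1)^*\cF[-g]$. Serre
duality and base change in the top degree give
$$h^0(A,\cG^\vee\otimes\xi)=h^g(A,\cG\otimes\xi^{-1})=\varphi(\xi).$$
Now apply Theorem \ref{thm3.4} to $\cE^\bullet=\cG^\vee[-i]$. Part (ii) gives the
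formula, and part (iii) shows that $f$ is the Albanese morphism.
\end{proof}

\section{Generic vanishing and minimal models}\label{sec4}

The varieties of Section \ref{sec3} are not minimal. In this section, we show
that this is unavoidable.

\begin{thm}[= Theorem \ref{thm1.6}]\label{thm4.1}
Let $(X,\Delta)$ be a projective log canonical pair, $f:X\to A$ be a morphism to
an abelian variety, and $D\sim_{\mathbb Q}m(K_X+\Delta)$ be a Cartier divisor,
where $m$ is a positive integer. Assume that $m=1$ or that $K_X+\Delta$ is
semi-ample. Then:

{\rm (i)} $R^jf_*\cO_X(D)$ is a GV-sheaf for every $j\geq0$;

{\rm (ii)} $S^i_k(\cO_X(D),f)$ is a finite union of torsion translates of abelian
subvarieties for all $i\geq0$ and $k\geq1$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
If $K_X+\Delta$ is semi-ample, there is an effective
$G\sim_{\mathbb Q}(m-1)(K_X+\Delta)$ such that $(X,\Delta+G)$ is log canonical. So
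we may assume that $m=1$.

Both statements are known in degree zero. For (ii), this is
\cite[Theorem 1.3]{Shi}. For (i), take a log resolution $\mu:Y\to X$ and write
$K_Y+\Delta_Y=\mu^*(K_X+\Delta)+E$, where $\Delta_Y$ and $E$ are effective and have
no common component. The divisor $D_Y=\mu^*D+\lceil E\rceil$ satisfies
$\mu_*\cO_Y(D_Y)=\cO_X(D)$. It is $\mathbb Q$-linearly equivalent to the sum of
$K_Y$ and a boundary with simple normal crossing support. So $f_*\cO_X(D)$ is a
GV-sheaf by \cite[Proposition 4.2]{Shi}, which is the log smooth case of (i).

We continue by induction on $\dim X$, the case of a point being trivial. Let $H$
be a general, sufficiently ample divisor. By relative Serre vanishing,
$$R^if_*\cO_X(D+H)=0,\qquad H^i(X,\cO_X(D+H)\otimes f^*\xi)=0$$
for all $i>0$ and all $\xi\in\Pic^0(A)$. The pairs $(X,\Delta+H)$ and
$(H,\Delta|_H)$ are log canonical, and
$D_H=(D+H)|_H\sim_{\mathbb Q}K_H+\Delta|_H$. We use the exact sequence
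\begin{equation}\label{eq8}
0\to\cO_X(D)\to\cO_X(D+H)\to\cO_H(D_H)\to0.
\end{equation}
\end{step}

\begin{step}
We prove (i). For $j\geq2$, we have $R^jf_*\cO_X(D)\cong R^{j-1}f_*\cO_H(D_H)$, so
induction applies. For $j=1$, we have an exact sequence
$$0\to f_*\cO_X(D)\to f_*\cO_X(D+H)\to f_*\cO_H(D_H)\to R^1f_*\cO_X(D)\to0,$$
whose first three terms are GV-sheaves by Step 1. If $\cF'\subset\cF$ are
GV-sheaves, then so is $\cF/\cF'$, because
$S^i(\cF/\cF')\subset S^i(\cF)\cup S^{i+1}(\cF')$. Applying this twice gives (i).
\end{step}

\begin{step}
We prove (ii). Let $\mathcal B$ be the Boolean algebra of subsets of $\Pic^0(A)$
generated by the torsion translates of abelian subvarieties. An intersection of
two such translates is a finite union of such translates. Hence every member of
$\mathcal B$ is a finite union of dense open subsets of torsion translates. In
particular, a closed member of $\mathcal B$ is a finite union of torsion
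translates.

Put $a_i(\xi)=h^i(X,\cO_X(D)\otimes f^*\xi)$ and
$b_i(\xi)=h^i(H,\cO_H(D_H)\otimes f^*\xi)$. These are bounded functions, and
\eqref{eq8} gives
$$a_1=a_0+b_0-\chi(X,\cO_X(D+H)),\qquad a_i=b_{i-1}\quad(i\geq2).$$
The level sets of $a_0$ belong to $\mathcal B$ by Step 1, and those of each $b_i$
do by induction. So the closed set $\{a_i\geq k\}$ belongs to $\mathcal B$ for all
$i$ and $k$.\qedhere
\end{step}
\end{proof}

For the converse direction, we need the following consequence of Mukai's
inversion formula (cf.\ \cite{PaPo}).

\begin{lem}\label{lem4.2}
Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian
variety, and let $m\geq1$. Then $\omega_X^{\otimes m}$ is a GV-sheaf with respect
to $f$ if and only if $R^jf_*\omega_X^{\otimes m}=0$ for all $j>0$.
\end{lem}

\begin{proof}
The sheaf $f_*\omega_X^{\otimes m}$ is a GV-sheaf by \cite[Theorem 1.10]{PoSc}.
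This proves the ``if'' part.

For the other direction, put $g=\dim A$ and
$\mathcal K=Rf_*\omega_X^{\otimes m}$. By base change, the support of
$\mathcal H^i(\Phi\mathcal K)$ is contained in $S^i(\omega_X^{\otimes m},f)$. So it
has dimension at most $g-i$, and $\hat\Phi(\mathcal H^i(\Phi\mathcal K))$ has no
cohomology in degrees greater than $g-i$. Therefore
$\hat\Phi\Phi\mathcal K\cong(-1)^*\mathcal K[-g]$ has no cohomology in degrees
greater than $g$.
\end{proof}

\begin{thm}[= Theorem \ref{thm1.7}]\label{thm4.3}
Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian
variety such that $K_X$ is $f$-big. The following are equivalent:

{\rm (i)} $K_X$ is nef;

{\rm (ii)} $\omega_X^{\otimes m}$ is a GV-sheaf with respect to $f$ for every
$m\geq2$;

{\rm (iii)} $\omega_X^{\otimes m}$ is a GV-sheaf with respect to $f$ for every
sufficiently divisible $m>0$.
\end{thm}

\begin{proof}
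Relative Kawamata--Viehweg vanishing and Lemma \ref{lem4.2} show that (i) implies
(ii). Clearly (ii) implies (iii).

Assume (iii). Every rational curve on $X$ is contracted by $f$. By the cone
theorem, it is therefore enough to show that $K_X$ is $f$-nef. Let $X^\circ$ be
the preimage of a nonempty affine open subset of $f(X)$. We will show that a
positive multiple of $K_{X^\circ}$ is globally generated.

\setcounter{step}{0}
\begin{step}
By \cite{BCHM}, the ring $R=\bigoplus_{k\geq0}H^0(X^\circ,kK_X)$ is finitely
generated. The relative canonical model $Z=\Proj R$ is birational to $X^\circ$. It
has canonical singularities, and hence rational singularities
\cite[Theorem 5.22]{KoMo}. Choose $m$ so divisible that $\bigoplus_kR_{km}$ is
generated by $R_m$ over $R_0$ and
\begin{equation}\label{eq9}
H^j(X^\circ,kmK_X)=0\quad\text{for all }j,k\geq1.
\end{equation}
The second condition can be met by (iii) and Lemma \ref{lem4.2}.

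Let $U\subset X^\circ$ be the complement of the base locus of $R_m$, and let
$\phi:U\to Z$ be the natural morphism. For $0\neq s\in R_m$, the preimage of the
affine open set $Z_s=D_+(s)$ is $X_s=\{x\in X^\circ\mid s(x)\neq0\}$. We have
$$H^j(X_s,\cO)=\varinjlim_kH^j(X^\circ,kmK_X),$$
where the transition maps are multiplication by $s$. This group equals
$H^0(Z_s,\cO)$ for $j=0$, and vanishes for $j>0$ by \eqref{eq9}. The sets $Z_s$
cover $Z$, so $R\phi_*\cO_U=\cO_Z$.
\end{step}

\begin{step}
Let $X'\to X^\circ$ be a projective resolution of the base ideal of $R_m$ which is
an isomorphism over $U$. We obtain an open immersion $\iota:U\to X'$ and a
projective birational morphism $\psi:X'\to Z$ with $\psi\circ\iota=\phi$. Since
$Z$ has rational singularities, Step 1 shows that the restriction map
\begin{equation}\label{eq10}
R\psi_*\cO_{X'}\to R\psi_*R\iota_*\cO_U
\end{equation}
is an isomorphism.

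Suppose that there is a closed point $x\in X'\setminus U$. The sheaf
$\psi_*\omega_{X'}$ is torsion-free of rank one, and its stalk at $\psi(x)$ injects
into $\omega_{X',x}$. Put $\mathcal Q=\omega_{X'}/\mathfrak m_x^k\omega_{X'}$. By
Krull's intersection theorem, the quotient map $e:\omega_{X'}\to\mathcal Q$
satisfies $\psi_*e\neq0$ for $k\gg0$. Consider its dual
$$e^\vee:R\mathcal Hom(\mathcal Q,\omega_{X'})\to\cO_{X'}.$$
By Grothendieck duality, $R\psi_*e^\vee$ is, up to a shift, the dual of $R\psi_*e$.
So $R\psi_*e^\vee\neq0$.

On the other hand, the source of $e^\vee$ restricts to zero on $U$. By adjunction,
the composite of $e^\vee$ with $\cO_{X'}\to R\iota_*\cO_U$ is zero. As
\eqref{eq10} is an isomorphism, we get $R\psi_*e^\vee=0$, a contradiction. Hence
$U=X'$, and $mK_{X^\circ}$ is globally generated.\qedhere
\end{step}
\end{proof}

Minimal models may be singular, so Theorem \ref{thm4.1} does not provide a smooth
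model with the property in Question \ref{ques1.1}. In dimension three there is
one.

\begin{rem}\label{rem4.4}
Let $V$ be a projective terminal threefold with $K_V$ nef. Its singularities are
isolated, and $K_V$ is semi-ample by the abundance theorem for threefolds. Let
$\pi:X\to V$ be a log resolution which is an isomorphism over the smooth locus.
Any morphism $f:X\to A$ to an abelian variety factors through $V$, since $V$ has
rational singularities.

The divisor $D=K_X+\lceil(m-1)\pi^*K_V\rceil$ is $\mathbb Q$-linearly equivalent
to the sum of $K_X$ and a boundary with simple normal crossing support. So
$R^jf_*\cO_X(D)$ is a GV-sheaf. Moreover, $mK_X-D$ is effective and
$\pi$-exceptional. Hence the map $R^jf_*\cO_X(D)\to R^jf_*\omega_X^{\otimes m}$ has
kernel and cokernel of finite length. It follows that
$R^jf_*\omega_X^{\otimes m}$ is a GV-sheaf for all $j\geq0$ and $m\geq1$.
\end{rem}

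Our methods do not settle the corresponding problem in higher dimensions:

\begin{ques}\label{ques4.5}
Does every smooth projective variety of dimension at least four with
$\kappa\geq0$ have a smooth projective birational model $X$, with Albanese
morphism $f$, such that all the sheaves $R^jf_*\omega_X^{\otimes m}$ are
GV-sheaves?
\end{ques}

\end{document}
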